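\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CG}{{\mathcal{G}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\title[Real rank zero for higher-rank and labeled graphs]
{Real rank zero for higher-rank graph and labeled graph $C^*$-algebras}
\author{Claude}
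\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C^*$-algebra of a directed graph has real rank zero precisely when the graph satisfies Condition (K). We solve the corresponding problem for higher-rank graphs and labeled graphs, and more generally for ample groupoids with a $\Z^k$-valued cocycle whose kernel is AF. Neither simplicity nor pure infiniteness is assumed. We define loops in such groupoids and show that real rank zero amounts to three conditions: loops have exits along every orbit, loops are negligible for invariant measures, and $K_1$ of each ideal injects into $K_1$ of the algebra. For labeled graphs the first condition implies the other two. As a further application, the uniform Roe algebra of a hyperbolic group has real rank zero if and only if the group is virtually free.
\end{abstract}

\maketitle

\section{Introduction}

Real rank zero, introduced by Brown and Pedersen \cite{BP}, is the noncommutative form of zero-dimensionality. For the $C^*$-algebra of a directed graph it can be read off from the loops, since it is equivalent to Condition (K) \cite{JP,HS}.

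Much less has been known for the generalizations of graph algebras. Among the algebras of higher-rank graphs \cite{KP}, simple algebras of rank-two Bratteli diagrams were studied in \cite{PRRS}, where both real rank zero and real rank one occur. Purely infinite $2$-graph algebras of real rank zero were characterized by Pask, Sierakowski and Sims \cite{PSS}, using the theorem of Pasnicu and R{\o}rdam \cite{PR} that a separable purely infinite algebra has real rank zero exactly when it has the ideal property and no $K$-theoretic obstruction to lifting projections; see also \cite{Pa}. For labeled graphs, in the form of Boolean dynamical systems, Carlsen and Kang \cite{CK} proved that real rank zero implies Condition (K), but not the converse.

All these algebras come from ample groupoids. For minimal groupoids there are strong positive results \cite{Ph,ABBL,ET}. Without minimality, Li and Willett \cite{LW} showed that the uniform Roe algebra of $\Z^2$ does not have real rank zero, and left the case of $\Z$ open. To our knowledge, no criterion has been available when the algebra is neither simple nor purely infinite.

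Related ideas appear in the work of Jeong, Kang and Kim \cite{JKK} on a different question, namely when a labeled graph algebra is AF. They consider loops based at sets of vertices, and use two mechanisms. A loop without an exit gives a unitary in a corner which the gauge action rescales (an obstruction going back to \cite{ES}). If paths cannot be concatenated indefinitely, then finite sets generate finite dimensional algebras. Both mechanisms have analogues for real rank zero, and we follow \cite{JKK} in speaking of loops and exits. A {\it loop} in an ample groupoid $\CG$ will be a compact open bisection $B$ that misses the unit space and has a nonempty set $\Fix(B)$ of fixed points. The relevant conditions, made precise in Definition~\ref{dfn-loop}, are these:

\begin{enumerate}
\item[(a)] Every loop has an exit along every orbit that meets its source.
\item[(b)] For every loop $B$, the set $\Fix(B)$ is null for invariant probability measures on compact open sets.
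\item[(c)] The map $K_1(I_U)\to K_1(C^*(\CG))$ is injective for the ideal $I_U$ of every open invariant set $U$ of units.
\end{enumerate}

\noindent By an {\it AF grading} we mean a continuous cocycle $\CG\to\Z^k$ with AF kernel. We prove the following.

\begin{thm}{\rm (Theorem~\ref{thm-graded})}
If an ample groupoid $\CG$ has an AF grading, then $C^*(\CG)$ has real rank zero if and only if {\rm (a), (b)} and {\rm (c)} hold.
\end{thm}

\begin{thm}{\rm (Theorem~\ref{thm-rankone})}\label{intro-rankone}
Let $\sigma$ be a partially defined local homeomorphism of a totally disconnected locally compact Hausdorff space. The $C^*$-algebra of its Deaconu--Renault groupoid has real rank zero if and only if no periodic point is isolated in its orbit.
\end{thm}

\begin{thm}{\rm (Theorem~\ref{thm-main} and Proposition~\ref{prop-comparison})}
Let $\CG$ be an amenable ample groupoid satisfying {\rm (a)} and {\rm (b)}. If $C^*(\CG)$ has finite nuclear dimension or is $\mathcal Z$-stable, then it has real rank zero if and only if {\rm (c)} holds.
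\end{thm}

The first theorem settles the problem for all row-finite $k$-graphs without sources (Corollary~\ref{cor-kgraph}) and for all $\Z^k$-actions on zero-dimensional compact spaces (Corollary~\ref{cor-action}). The second gives the converse of the result of Carlsen and Kang (Corollary~\ref{cor-labeled}). We make no claim of priority for its special case in which $\sigma$ is a homeomorphism; see \cite{Ra} for recent work on those crossed products. Uniform Roe algebras are treated in Corollary~\ref{cor-roe} and Example~\ref{ex-hyperbolic}.

The gauge action shows that (a) and (b) are necessary. For sufficiency we must perturb a self-adjoint element to an invertible one. Condition (a) yields a projection on which the element almost vanishes, and (c) reduces the problem to the ideal generated by that projection. Condition (b) yields a thin set of units, a {\it wall}, off which paths cannot be concatenated indefinitely. Coupling the wall to the projection removes both, and what remains lies in a finite dimensional algebra.

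Section 2 fixes notation and collects four elementary lemmas. Loops, comparison and walls are the subject of Section 3. The main theorems and their applications are in Section 4.

\section{Preliminaries}

\subsection{\bf Ample groupoids and their $C^*$-algebras}
An {\it ample groupoid} is a locally compact Hausdorff \'etale groupoid $\CG$ with totally disconnected unit space $X$. No countability is assumed. All {\it bisections} are understood to be compact and open. For a bisection $B$ and $x\in s(B)$, we write $Bx$ for the element of $B$ with source $x$. We put $\CG_x=s^{-1}(x)$, $\CG^x=r^{-1}(x)$ and $K|_Y=K\cap s^{-1}(Y)\cap r^{-1}(Y)$. The orbit of $x$ is $[x]$, and $[V]$ is the union of the orbits that meet $V$.

Let $\CA$ be the $*$-algebra of locally constant, compactly supported functions on $\CG$, and let $\pi_x$ be the regular representation on $\ell^2(\CG_x)$. All our groupoids are amenable \cite[Section 5.6]{BO}, so the full and reduced completions of $\CA$ agree; we denote them by $A=C^*(\CG)$. For an open invariant set $U\subset X$, the ideal $I_U$ generated by $C_0(U)$ is the common kernel of the $\pi_x$ with $x\notin U$, and $A/I_U=C^*(\CG|_{X\setminus U})$. The projections $1_Y$, with $Y\subset U$ compact and open, form an approximate unit for $I_U$.

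For a compact open set $Y\subset X$, the groupoid $\CG|_Y$ is amenable and its algebra is $1_YA1_Y$. We denote by $M(Y)$ the compact, possibly empty, set of Radon probability measures $\mu$ on $Y$ with $\mu(s(B))=\mu(r(B))$ for all bisections $B\subset\CG|_Y$.

\begin{dfn}
An {\it AF grading} of $\CG$ is a continuous homomorphism $c:\CG\to\Z^k$ such that every compact subset of $c^{-1}(0)$ lies in a compact open principal subgroupoid of $c^{-1}(0)$. The associated {\it gauge action} of $\T^k$ is given by $\gm_z(1_B)=z^n1_B$ for bisections $B\subset c^{-1}(n)$.
\end{dfn}

A groupoid with an AF grading is automatically amenable. Indeed, the fixed point algebra of $\gm$ in $C^*_r(\CG)$ is nuclear by Lemma~\ref{lem-finite} below. Hence $C^*_r(\CG)$ is nuclear and $\CG$ is amenable \cite[Theorems 4.5.2 and 5.6.18]{BO}.

\subsection{\bf Towers and finite sets}
A {\it tower} of height $N$ over a compact open {\it base} $V$ is a family of bisections $B_1,\dots,B_N$ with source $V$ and pairwise disjoint ranges. These ranges are its {\it floors}, their union is its {\it track}, and $\{r(B_jx)\}_j$ is the {\it column} over $x\in V$. Any finitely many elements of $\CG_x$ with distinct ranges extend to a tower over a neighborhood of $x$.

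\begin{lem}\label{lem-greedy}
Given towers over $V_1,\dots,V_m$, there are disjoint compact open sets $V_i'\subset V_i$ such that the towers restricted to the $V_i'$ have disjoint tracks and $[\bigcup_i V_i']=[\bigcup_i V_i]$.
\end{lem}
\begin{proof}
Inductively, let $V_i'$ consist of the $x\in V_i$ that lie in no earlier $V_j'$ and whose column misses the earlier restricted tracks. The orbit of a discarded point meets an earlier $V_j'$.
\end{proof}

In particular, the unit space of a compact open principal subgroupoid $H$ is the disjoint union of the tracks of finitely many towers in $H$ whose columns are the $H$-classes. The bases may be subdivided at will.

Let $K\subset\CG$ be compact and open. We call a compact open set $V\subset X$ {\it $K$-finite} if $K|_V$ generates a relatively compact subgroupoid. The next lemma is the groupoid form of \cite[Theorem 4.8]{JKK}.

\begin{lem}\label{lem-finite}
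Finitely many elements of $M_m(\CA)$ whose entries are supported in a relatively compact open subgroupoid $H$ generate a finite dimensional $C^*$-algebra.
\end{lem}
\begin{proof}
The sets $H_x$ have bounded size and each entry takes finitely many values. So the regular representations of $H$ send the given elements to only finitely many different tuples of matrices. These representations separate the functions supported in $H$.
\end{proof}

For locally constant, compactly supported $f,g:X\to\Z_{\geq0}$, write $f\preceq g$ if there are bisections $B_1,\dots,B_p$ with $f=\sum_i 1_{s(B_i)}$ and $\sum_i 1_{r(B_i)}\leq g$. This is the preorder of the type semigroup \cite{RS}, and it is compatible with sums. If $m1_W\preceq n1_V$, then $1_W\otimes 1_m\precsim 1_V\otimes 1_n$ in the sense of Murray and von Neumann. If $Y\subset[V]$ with $Y$ and $V$ compact and open, then $1_Y\preceq m1_V$ for some $m$. The following is a standard consequence of the Hahn--Banach theorem.

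\begin{lem}\label{lem-HB}
Let $W,V\subset Y$ be compact open sets with $Y\subset[V]$, and let $n\geq1$. If $n\mu(W)<\mu(V)$ for all $\mu\in M(Y)$, then $n\kappa1_W\preceq\kappa1_V$ for some $\kappa\geq1$.
\end{lem}
\begin{proof}
By separation in $C(Y,\mathbb R)$, we can make $1_V-n1_W$ strictly positive on $Y$ by adding a rational combination of functions $1_{r(B)}-1_{s(B)}$ with $B\subset\CG|_Y$. Clearing denominators gives $pn1_W+1_Y+z\preceq p1_V+z$ for some $p\geq1$ and some $z$ supported in $Y$. Choose $m\geq1$ with $z\preceq m1_V$. Iterating the inequality $j=nm$ times, we get
$$n(jp+m)1_W\leq j(pn1_W+1_Y)\preceq jp1_V+z\preceq(jp+m)1_V.\qedhere$$
\end{proof}

\subsection{\bf Approximately invertible elements}
Let $\tA$ be $A$ with a new unit adjoined. A self-adjoint element of a given corner of $M_m(\tA)$ is {\it approximately invertible} if it is a limit of self-adjoint elements invertible in that corner. Thus $A$ has real rank zero exactly when every self-adjoint element of $\tA$ is approximately invertible. We use the following facts from \cite{BP}. Real rank zero passes to matrix algebras and hereditary subalgebras. In an algebra of real rank zero the projections span a dense subspace, each ideal is generated by projections, and projections lift from quotients.

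We write $0_V$ for the zero element of the corner $1_VA1_V$. So $T\oplus0_V$ is always regarded in a corner whose last summand is $1_V$. The device in the next lemma is also used in \cite{BP}.

\begin{lem}\label{lem-schur}
Let $x=\left(\begin{smallmatrix}a&b^*\\ b&d\end{smallmatrix}\right)$ be self-adjoint, with $d$ invertible in its corner. Then $x$ is approximately invertible if and only if the Schur complement $a-b^*d^{-1}b$ is.
\end{lem}
\begin{proof}
For $x'$ near $x$ the block $d'$ is invertible. Then $x'$ is invertible exactly when its Schur complement is, and the latter depends continuously on $x'$. Conversely, any perturbation of the Schur complement is obtained by perturbing $a$.
\end{proof}

\section{Loops and walls in ample groupoids}

\subsection{\bf Loops}
For a bisection $B$ put $\Fix(B)=\{x\in s(B): r(Bx)=x\}$, a compact set.

\begin{dfn}\label{dfn-loop}
A {\it loop} is a bisection $B$ with $B\cap X=\emptyset$ and $\Fix(B)\neq\emptyset$. It has an {\it exit along} $[x]$ if $s(B)\cap[x]\not\subset\Fix(B)$. We consider the following conditions.
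\begin{enumerate}
\item[(a)] Every loop $B$ has an exit along $[x]$ for each $x\in s(B)$.
\item[(b)] $\mu(\Fix(B))=0$ whenever $Y\subset X$ is compact and open, $\mu\in M(Y)$, and $B\subset\CG|_Y$ is a loop.
\item[(c)] $K_1(I_U)\to K_1(A)$ is injective for every open invariant $U\subset X$.
\end{enumerate}
\end{dfn}

Condition (a) is usually called strong effectiveness. By the six-term exact sequence, (c) says that each map $K_0(\tA)\to K_0(\tA/I_U)$ is surjective. The following proposition plays the role of \cite[Theorem 4.2]{JKK}.

\begin{prop}\label{prop-gauge}
Let $\CG$ have an AF grading.
\begin{enumerate}
\item[(i)] If every ideal of $A$ is generated by projections, then every ideal is gauge-invariant. The latter property implies {\rm (a)}.
\item[(ii)] If $A$ has real rank zero, then every tracial state on every corner $1_YA1_Y$ is gauge-invariant. The latter property implies {\rm (b)}.
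\end{enumerate}
\end{prop}
\begin{proof}
Since $\T^k$ is connected, $\gm_z(p)$ is equivalent to $p$ for every projection $p$. This gives the first assertions of (i) and (ii).

For the second assertions we may cut a loop into pieces and assume that $B\subset c^{-1}(n)$. Then $n\neq0$, because $c^{-1}(0)$ is principal. Let $\rho_x$ be the representation of $A$ on $\ell^2([x])$ in which $1_{B'}$ sends $\dt_y$ to $\dt_{r(B'y)}$ for $y\in s(B')$, and to $0$ otherwise.

If $x\in s(B)$ and $B$ has no exit along $[x]$, then $1_B-1_{s(B)}\in\ker\rho_x$. If this kernel is gauge-invariant, it contains $z^n1_B-1_{s(B)}$ for all $z$, and hence $1_{s(B)}$. This is absurd.

For $\mu\in M(Y)$, the formula $\tau(a)=\int\langle\rho_x(a)\dt_x,\dt_x\rangle\,d\mu(x)$ on $1_Y\CA1_Y$ defines a state of $1_YA1_Y$ with $\tau(1_{B'})=\mu(\Fix(B'))$. It is a trace, since $B''$ carries $\Fix(B'B'')$ onto $\Fix(B''B')$. If $\tau$ is gauge-invariant, then $\tau(1_B)=z^n\tau(1_B)$ for all $z$, so $\mu(\Fix(B))=0$.
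\end{proof}

\subsection{\bf Comparison}

\begin{dfn}
We say that $\CG$ has {\it bounded comparison} if there is an $n\geq1$ with the following property: whenever $W,V\subset X$ are compact and open and $n\kappa1_W\preceq\kappa1_V$ for some $\kappa\geq1$, we have $1_W\precsim1_V\otimes1_n$.
\end{dfn}

Step 2 of the next proof is the augmenting path method of \cite{HK,EL}, which Downarowicz and Zhang \cite{DZ} used to prove comparison for groups of subexponential growth. Our groupoids may grow exponentially, and Step 1 removes the part where that happens.

\begin{prop}\label{prop-comparison}
The groupoid $\CG$ has bounded comparison if $A$ has finite nuclear dimension, if $A$ is $\mathcal Z$-stable, or if $\CG$ has an AF grading.
\end{prop}
\begin{proof}
If $A$ has nuclear dimension $d$, then $(\kappa+1)[p]\leq\kappa[q]$ in the Cuntz semigroup implies $[p]\leq(d+1)[q]$ \cite{Ro}. If $A$ is $\mathcal Z$-stable, the same holds with $d=0$ \cite{Ror}. So we can take $n=d+2$.

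Now let $c$ be an AF grading. We show that $4\kappa1_W\preceq\kappa1_V$ implies $1_W\preceq2\cdot1_V$. Choose bisections with $\sum_i1_{s(B_i)}=4\kappa1_W$ and $\sum_i1_{r(B_i)}\leq\kappa1_V$. Form a bipartite multigraph on disjoint copies of $W$ and $V$, with an edge of {\it label} $i$ and {\it displacement} $c(B_ix)$ from each $x\in s(B_i)$ to $r(B_ix)$. Every vertex in $W$ has $4\kappa$ edges, and every vertex in $V$ has at most $\kappa$.

Put $L=\bigcup_iB_i$ and $K=L\cup L^{-1}\cup W\cup V$. Choose $\rho\in\mathbb N$ with $c(K)\subset[-\rho,\rho]^k$, put $D=(2\rho+1)^k$, and choose $m$ with
$$2^m>D(4m\rho+1)^k.$$
Let $H\subset c^{-1}(0)$ be a compact open principal subgroupoid with unit space $V$ that contains $K^{4m}|_V\cap c^{-1}(0)$. Call a point of $V$ {\it heavy} if its $H$-class has at least $D$ points, and {\it light} otherwise. This gives a clopen partition $V=V_h\sqcup V_l$. Let $W_l$ be the clopen set of points of $W$ with at least $2\kappa$ edges into $V_l$. Each point of $W_h=W\setminus W_l$ has at least $2\kappa$ edges into $V_h$.

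\vskip .5pc
\noindent{\bf Step 1}: $1_{W_h}\preceq2\cdot1_{V_h}$.
Let $H'\subset c^{-1}(0)$ be a compact open principal subgroupoid with unit space $W_h$ that contains $(L^{-1}HL)|_{W_h}\cap c^{-1}(0)$. Sort the edges from $W_h$ to $V_h$ into {\it bundles}: the bundle $(P,n)$ consists of the edges of displacement $n$ that end in the $H$-class $P$. Let $e(P,n)$ be its size. All edges of a bundle start in one $H'$-class.

Apply Hall's theorem in each $H'$-class, giving the bundle $(P,n)$ the capacity $\lceil e(P,n)/2\kappa\rceil$. We obtain one edge at each point of $W_h$, with no capacity exceeded.

This choice can be made locally constant. Take two edges with the same displacement that start in the same $H'$-class. Their endpoints are joined by an element of $c^{-1}(0)$ that varies continuously with the class. Since $c^{-1}(0)$ is principal, the edges lie in the same bundle exactly when this element lies in the clopen set $H$. So the partition into bundles is constant on a sufficiently narrow tower of $H'$-classes, and we use the same labels throughout such a tower.

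At most $|P|/2+D\leq2|P|$ chosen edges end in a heavy class $P$. Decomposing $H$ into towers, we can redistribute their endpoints inside the classes so that each point is used at most twice. This proves Step 1.

\vskip .5pc
\noindent{\bf Step 2}: $1_{W_l}\preceq1_{V_l}$.
We work in the subgraph on $W_l$ and $V_l$, in which a finite set $S\subset W_l$ has at least $2|S|$ neighbors. Given a matching, direct its edges towards $W_l$ and all other edges towards $V_l$. An {\it augmenting path} is a directed path from an unmatched point of $W_l$ to an unmatched point of $V_l$. Reversing it gives a new matching in which all previously matched points are still matched.

Suppose that there is no augmenting path shorter than $\ell$, and reverse a family of vertex-disjoint ones of length $\ell$. The old distance from the unmatched points of $W_l$ increases by at most $1$ along unreversed edges, and it decreases along reversed ones. Hence every new augmenting path has length at least $\ell$, and those of length $\ell$ were already augmenting before.

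Suppose in addition that the matching is clopen, that is, given by a locally constant choice of labels on a clopen set. The augmenting paths of length $\ell$ are simple and are described by clopen conditions on their starting points. By compactness they split into finitely many clopen families, each consisting of vertex-disjoint paths. Go through these families in turn, reversing the paths that are still augmenting. By the previous paragraph, the result is a clopen matching with no augmenting path of length at most $\ell$. Starting from the empty matching, we thus obtain a clopen matching with no augmenting path of length less than $2m$.

Suppose that $x\in W_l$ is unmatched. Let $S_j$ be the set of points of $W_l$ at directed distance at most $2j$ from $x$. For $j<m$, all neighbors of $S_j$ are matched to points of $S_{j+1}$. So $|S_{j+1}|\geq2|S_j|$, and $S_{m-1}$ has at least $2^m$ neighbors. Each neighbor is a light point $r(\af)$ with $\af\in K^{2m}\cap\CG_x$. Two such points with the same value of $c(\af)$ are $H$-equivalent. So there are at most $D(4m\rho+1)^k$ neighbors, a contradiction. This proves Step 2, and the two steps give $1_W\preceq2\cdot1_V$.
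\end{proof}

\subsection{\bf Walls}
In this subsection $Y\subset X$ is compact and open, and $K$ is a compact open subset of $\CG|_Y$ with $Y\subset K=K^{-1}$. The next lemma uses the quasi-tiling argument of Ornstein and Weiss \cite{OW}; compare \cite{KS} for free actions of groups.

\begin{lem}\label{lem-wall}
If {\rm (b)} holds and $\ep>0$, there is a compact open set $W\subset Y$ such that $Y\setminus W$ is $K$-finite and $\mu(W)\leq3\ep$ for all $\mu\in M(Y)$.
\end{lem}
\begin{proof}
We may assume that $X=Y$. Let $d=\max_x|K\cap\CG^x|$, and choose $\eta>0$ with $\eta+d\eta/\ep^2\leq\ep$. By amenability there is a nonnegative $g\in\CA$ with
$$\sum_{\bt\in\CG_x}g(\bt)=1\quad(x\in Y),\qquad
\sum_{\bt\in\CG_{r(\af)}}|g(\bt)-g(\bt\af)|\leq\eta\quad(\af\in K).$$
Let $L$ be the support of $g$, and let $N=\max_z|L\cap\CG^z|$. The function $g^-(\bt)=\min\{g(\bt\af):\af\in K\cap\CG^{s(\bt)}\}$ is locally constant, $g^-\leq g$, and $\sum_{\bt\in\CG_x}(g-g^-)(\bt)\leq d\eta$ for each $x$.

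The points $z$ such that $s$ is not injective on $L\cap\CG^z$ lie in the union of the fixed sets of finitely many loops, which cover the isotropy in $LL^{-1}\setminus Y$. By (b) and Dini's theorem on $M(Y)$, this union has a clopen neighborhood $Z$ with $\mu(Z)\leq\eta/N$ for all $\mu\in M(Y)$. Partition $Y\setminus Z$ into clopen sets $V$ such that $L^{-1}V$ is the union of a tower $\{B_j\}$ over $V$, with $g$ and $g^-$ constant on each $B_j^{-1}$.

Let $0=t_0<t_1<\dots<t_u$ consist of $0$ and the values of $g$. For each $V$ and each $l<u$, take the subtower of those $B_j$ with $g>t_l$ on $B_j^{-1}$, if it is nonempty. Give it the weight $t_{l+1}-t_l$, and call its floor $r(B_j)$ a {\it boundary floor} if $g^-\leq t_l$ on $B_j^{-1}$. We obtain finitely many towers, with weights $w_i$, tracks $T_i$, and unions of boundary floors $\partial T_i$. They satisfy
$$\sum_iw_i1_{T_i}(x)=\sum_{\bt\in\CG_x,\ r(\bt)\notin Z}g(\bt)\leq1,\qquad
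\sum_iw_i1_{\partial T_i}\leq d\eta.$$
For $\mu\in M(Y)$, the first function has integral at least $1-N\mu(Z)\geq1-\eta$. The definition of $g^-$ also gives:
\begin{enumerate}
\item[($*$)] if $\af\in K$ and $r(\af)=r(B_jz)$ lies in a non-boundary floor of one of these towers, then $\af=(B_jz)(B_{j'}z)^{-1}$ for a member $B_{j'}$ of the same tower.
\end{enumerate}

Discard the towers in which the proportion of boundary floors exceeds $\ep^2$. This lowers the above integral by at most $d\eta/\ep^2$. Number the remaining towers $1,\dots,n$. Then $\varphi=\sum_{i=1}^nw_i1_{T_i}$ satisfies $\varphi\leq1$ and $\int\varphi\,d\mu\geq1-\ep$.

Put $O_0=\emptyset$. Inductively, {\it accept} a column of the $i$th tower if a proportion at least $\ep$ of it lies outside $O_{i-1}$, and let $O_i$ be the union of $O_{i-1}$ and the accepted columns. Let $W$ consist of $Y\setminus O_n$ together with the boundary points of all accepted columns. All these sets are clopen.

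The boundary points accepted at stage $i$ have measure at most $\ep\mu(O_i\setminus O_{i-1})$, so their total measure is at most $\ep$. The set $Y\setminus O_n$ occupies a proportion less than $\ep$ of every column. Therefore
$$\mu(Y\setminus O_n)\leq\int_{Y\setminus O_n}\varphi\,d\mu+\int(1-\varphi)\,d\mu\leq2\ep,$$
and $\mu(W)\leq3\ep$.

For $x\notin W$, let $i(x)$ be the least $i$ with $x\in O_i$. If $\af\in K|_{Y\setminus W}$, then by $(*)$ it joins two points of one accepted column of the tower $i(r(\af))$. So $i(s(\af))\leq i(r(\af))$, and equality holds by symmetry. Thus every product of elements of $K|_{Y\setminus W}$ has the form $(B_jz)(B_{j'}z)^{-1}$ in a single tower, and $Y\setminus W$ is $K$-finite.
\end{proof}

\begin{prop}\label{prop-wall}
Suppose that $\CG$ satisfies {\rm (b)} and has bounded comparison. Let $V\subset X$ be compact and open with $Y\subset[V]$, and let $m\geq1$. Then there is a compact open set $W\subset Y$ such that $Y\setminus W$ is $K$-finite and $1_W\otimes1_m\precsim1_V$.
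\end{prop}
\begin{proof}
Let $n$ be the comparison constant, and choose $m'\geq1$ with $1_Y\preceq m'1_V$. Put $N=mn$ and $N'=m'N$. Consider the clopen set
$$Y_0=\{x\in Y:|K^{N'}\cap\CG_x|\leq N'\}.$$
The sets $K^j\cap\CG_x$ increase strictly until they stabilize. So $Y_0$ consists of the points at which the subgroupoid generated by $K$ has a fiber of size at most $N'$. In particular $Y_0$ is $K$-finite, and no element of $K$ joins it to $Y_1=Y\setminus Y_0$.

Suppose that $x\in Y$ and $|[x]\cap V|<N$. Then $|[x]\cap Y|\leq N'$. Normalized counting measure on $[x]\cap Y$ belongs to $M(Y)$, so $x$ has trivial isotropy by (b). Hence $x\in Y_0$.

Each point of $Y_1$ therefore has a neighborhood in $Y_1$ that is the base of a tower of height $N$ with track in $V$. By compactness and Lemma~\ref{lem-greedy}, there is a compact open $V_1\subset Y_1$ with $Y_1\subset[V_1]$ and $N1_{V_1}\preceq1_V$. The numbers $\mu(V_1)$, $\mu\in M(Y_1)$, are bounded away from $0$. So Lemma~\ref{lem-wall} gives $W\subset Y_1$ such that $Y_1\setminus W$ is $K$-finite and $n\mu(W)<\mu(V_1)$ for all $\mu\in M(Y_1)$. Then $Y\setminus W$ is $K$-finite. By Lemma~\ref{lem-HB} and bounded comparison, $1_W\otimes1_m\precsim1_{V_1}\otimes1_N\precsim1_V$.
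\end{proof}

\section{$C^*$-algebras of real rank zero}

We begin with two lemmas. The first shows that a single block of zeros makes any self-adjoint element of the ideal it generates approximately invertible. The second produces such a block.

\begin{lem}\label{lem-coupling}
Suppose that $\CG$ satisfies {\rm (b)} and has bounded comparison. If $Y$ and $V$ are compact open sets with $Y\subset[V]$, then $T\oplus0_V$ is approximately invertible for every self-adjoint $T\in M_m(1_YA1_Y)$.
\end{lem}
\begin{proof}
We may assume that the entries of $T$ lie in $\CA$ and are supported in a compact open set $K\subset\CG|_Y$ with $Y\subset K=K^{-1}$. Take $W$ from Proposition~\ref{prop-wall}, and put $w=1_W\otimes1_m$ and $w'=1_{Y\setminus W}\otimes1_m$. Choose a partial isometry $u$ from $w$ onto a subprojection $q$ of the last summand $1_V$.

By Lemma~\ref{lem-finite}, $w'Tw'$ has finite spectrum. So $d=w'Tw'+tw'$ is invertible in the corner of $w'$ for all small $t>0$. With respect to $w$, $w'$, $q$ and $1_V-q$, consider
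$$\begin{pmatrix}wTw&wTw'&tu^*\\ w'Tw&d&0\\ tu&0&0\end{pmatrix}\oplus t(1_V-q).$$
The matrix is triangular with respect to its antidiagonal, whose entries are invertible. So this self-adjoint element is invertible, and it tends to $T\oplus0_V$ as $t\to0$.
\end{proof}

\begin{lem}\label{lem-mode}
Suppose that {\rm (a)} holds. Let $h\in\mathbb R1+\CA$ be self-adjoint, let $\dt>0$, and let $U$ be the set of $x\in X$ such that the spectrum of $\pi_x(h)$ meets $(-\dt,\dt)$. Then $U$ is open and invariant. For each compact open $Y\subset U$ there are a compact open $V\subset Y$ and $v\in\CA$ with
$$[V]=[Y],\qquad v^*v=1_V,\qquad\|hv\|\leq\dt.$$
\end{lem}
\begin{proof}
Invariance is clear. For $x\in U$, choose a finitely supported unit vector $\xi\in\ell^2(\CG_x)$ such that $\eta=\pi_x(h)\xi$ has norm less than $\dt$. Let $\af_1,\dots,\af_N$ enumerate the union of the supports of $\xi$ and $\eta$. Choose disjoint bisections $B_j\ni\af_j$ with a common source $V_x$, and put
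$$v_x=\sum_j\xi(\af_j)1_{B_j},\qquad v_x'=\sum_j\eta(\af_j)1_{B_j}.$$
The function $hv_x-v_x'\in\CA$ vanishes on $\CG_x$, so after shrinking $V_x$ we have $hv_x=v_x'$. Hence $V_x\subset U$, and $U$ is open. If $x\in Y$, we arrange that $V_x\subset Y$.

For $i\neq j$, the points $y$ with $r(B_iy)\neq r(B_jy)$ form an open subset of $V_x\cap[x]$. This subset is dense. Indeed, if $r(B_ix')=r(B_jx')$ with $x'\in V_x\cap[x]$, apply (a) to the loop $B_i^{-1}B_jV'$ for small neighborhoods $V'$ of $x'$. So all the points $r(B_jy)$ are distinct for some $y\in V_x\cap[x]$. Restrict the $B_j$, $v_x$ and $v_x'$ to a small neighborhood of this $y$. The $B_j$ then form a tower whose base lies in $Y$ and meets $[x]$.

Finitely many of the open sets $[\text{base}]$ cover $Y$. Make the corresponding bases and tracks disjoint by Lemma~\ref{lem-greedy}. Let $V$ be the union of the new bases, and let $v$ be the sum of the restricted $v_x$. Since all floors are disjoint, $v^*v=1_V$, and $(hv)^*(hv)$ is a function on $V$ with values less than $\dt^2$.
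\end{proof}

\begin{thm}\label{thm-main}
Let $\CG$ be an amenable ample groupoid with bounded comparison that satisfies {\rm (a)} and {\rm (b)}. Then $A=C^*(\CG)$ has real rank zero if and only if {\rm (c)} holds.
\end{thm}
\begin{proof}
If $A$ has real rank zero, then projections lift from the quotients of each $M_m(\tA)$, which gives (c).

Conversely, assume (c). Let $h=\ld1+a$ with $\ld\in\mathbb R\setminus\{0\}$ and $a=a^*\in\CA$; such elements are dense in the self-adjoint part of $\tA$. Given $0<\dt<|\ld|$, we find an approximately invertible $h_0$ with $\|h-h_0\|\leq2\dt$.

\vskip .5pc
\noindent{\bf Step 1}: a block of zeros.
Let $U$ be as in Lemma~\ref{lem-mode}. The element $b=(\dt^2-h^2)_+$ lies in $A$, and $\pi_x(b)=0$ for $x\notin U$. So $b\in I_U$, and there is a compact open $Y_0\subset U$ with $\|b-b1_{Y_0}\|<\dt^2$. Put $I=I_{[Y_0]}$, and denote images modulo $I$ by a bar. Since $\|\bar b\|<\dt^2$, the element $\bar h$ is invertible.

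Take $V$ and $v$ from Lemma~\ref{lem-mode}, applied to $Y_0$. Put
$$q=vv^*\in I,\qquad h_0=(1-q)h(1-q),\qquad h_1=h_0+q.$$
Then $\|h-h_0\|\leq2\dt$ and $\bar h_1=\bar h$. The self-adjoint unitary $\left(\begin{smallmatrix}1-q&v\\ v^*&0\end{smallmatrix}\right)$ of the corner $1\oplus1_V$ conjugates $h_0\oplus1_V$ to $h_1\oplus0_V$. By Lemma~\ref{lem-schur}, it suffices to show that $h_1\oplus0_V$ is approximately invertible.

\vskip .5pc
\noindent{\bf Step 2}: lifting the invertible element.
Let $\bar p$ be the positive spectral projection of $\bar h$. By (c), there are projections $e,f$ over $\tA$ with $[\bar p]+[\bar e]=[\bar f]$ in $K_0(\tA/I)$. After adding units and zeros to $e$ and $f$, we may assume that $e\in M_{l-1}(\tA)$, that $f\in M_l(\tA)$, and that $\bar p\oplus\bar e$ is conjugate to $\bar f$ by a unitary homotopic to $1$. This unitary lifts, so $\bar p\oplus\bar e$ lifts to a projection $P\in M_l(\tA)$.

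Put $H=h_1\oplus(2e-1)$. Then $\bar H$ is invertible, with positive spectral projection $\bar P$. If $R$ is a positive invertible lift of $|\bar H|$, then
$$G_0=PRP-(1-P)R(1-P)$$
is an invertible self-adjoint lift of $\bar H$. Thus $H-G_0\in M_l(I)$. For a compact open $Y\subset[V]$, put $p=1_Y\otimes1_l$ and $y=p(H-G_0)p$. If $Y$ is large enough, then $G=H-y$ is close to $G_0$ and hence invertible.

\vskip .5pc
\noindent{\bf Step 3}: reduction to a corner of $I$.
Let $z$ be the column with entries $y_+^{1/2}$ and $y_-^{1/2}$, and let $J=p\oplus(-p)$, so that $y=z^*Jz$. Consider
$$M=\begin{pmatrix}G&z^*\\ z&-J\end{pmatrix}\oplus0_V.$$
The Schur complement of the block $G$ is $(-J-zG^{-1}z^*)\oplus0_V$. Its first summand lies in $M_{2l}(1_YA1_Y)$, so it is approximately invertible by Lemma~\ref{lem-coupling}. By Lemma~\ref{lem-schur}, so is $M$. The Schur complement of the block $-J$ is $(G+z^*Jz)\oplus0_V=H\oplus0_V$, which is therefore approximately invertible too. Removing the invertible summand $2e-1$, again by Lemma~\ref{lem-schur}, we conclude that $h_1\oplus0_V$ is approximately invertible.
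\end{proof}

\begin{thm}\label{thm-graded}
For an ample groupoid $\CG$ with an AF grading, the following are equivalent:
\begin{enumerate}
\item[(i)] $A=C^*(\CG)$ has real rank zero;
\item[(ii)] all ideals of $A$ and all tracial states of the corners $1_YA1_Y$ are gauge-invariant, and {\rm (c)} holds;
\item[(iii)] {\rm (a), (b)} and {\rm (c)} hold.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop-gauge} and the lifting of projections give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Proposition~\ref{prop-comparison} and Theorem~\ref{thm-main} give (iii)$\Rightarrow$(i).
\end{proof}

Let $\Lambda$ be a row-finite $k$-graph without sources. Then $C^*(\Lambda)$ is the algebra of the path groupoid, on which the degree cocycle is an AF grading \cite{KP}. The gauge-invariant ideals are the ideals $I_H$ of saturated hereditary sets $H\subset\Lambda^0$. All ideals are of this form exactly when $\Lambda$ is strongly aperiodic (see \cite{PSS}). A {\it graph trace} on a hereditary set $H$ is a function $g:H\to[0,\infty)$ with $g(w)=\sum_{\ld\in w\Lambda^n}g(s(\ld))$ for $w\in H$ and $n\in\mathbb N^k$. For $j\in\mathbb N$ we write $\mathbf j=(j,\dots,j)$.

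\begin{cor}\label{cor-kgraph}
The algebra $C^*(\Lambda)$ has real rank zero if and only if the following hold:
\begin{enumerate}
\item[(i)] $\Lambda$ is strongly aperiodic;
\item[(ii)] for every vertex $v$, every graph trace $g$ on $s(v\Lambda)$, and all $m\neq n$ in $\mathbb N^k$,
$$\lim_{j\to\infty}\ \sum\big\{g(s(\ld)):\ld\in v\Lambda^{(m\vee n)+\mathbf j},\ \ld(m,m+\mathbf j)=\ld(n,n+\mathbf j)\big\}=0;$$
\item[(iii)] $K_1(I_H)\to K_1(C^*(\Lambda))$ is injective for every saturated hereditary set $H$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm-graded} and Proposition~\ref{prop-gauge}(i), it remains to identify (ii) with (b). Every compact open set of infinite paths is a finite disjoint union of cylinders $Z(\ld)$, and a bisection carries $Z(\ld)$ onto $Z(s(\ld))$. So (b) says that the paths with nontrivial isotropy are null for every finite invariant measure $\mu$ on every $Z(v)$. Such measures correspond to graph traces on $s(v\Lambda)$ through $\mu(Z(\ld))=g(s(\ld))$. The limit in (ii) is the measure of $\{x\in Z(v):\sigma^mx=\sigma^nx\}$, and these countably many sets exhaust the paths with nontrivial isotropy.
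\end{proof}

\begin{remark}
None of the three conditions can be dropped, even for $k=2$. The $2$-graph algebra $\mathcal O_2\otimes C(\T)$ fails only (i). The simple algebras of real rank one in \cite{PRRS} fail only (ii). The purely infinite, strongly aperiodic example without real rank zero in \cite{PSS} fails only (iii).
\end{remark}

\begin{cor}\label{cor-action}
Let $\Z^k$ act on a totally disconnected compact Hausdorff space $X$. Then $C(X)\rtimes\Z^k$ has real rank zero if and only if the action is free and {\rm (c)} holds.
\end{cor}
\begin{proof}
The projection onto $\Z^k$ is an AF grading of the transformation groupoid. A free action has no loops. If some $n\neq0$ has a fixed point, then its fixed set is closed and invariant. This set carries an invariant probability measure, so (b) fails.
\end{proof}

We turn to rank one. Let $X$ be a totally disconnected locally compact Hausdorff space, and let $\sigma$ be a local homeomorphism from an open subset of $X$ into $X$. Its Deaconu--Renault groupoid is
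$$\CG_\sigma=\{(x,k-l,y):k,l\geq0,\ \sigma^kx=\sigma^ly\}.$$
The cocycle $c(x,n,y)=n$ is an AF grading. Indeed, a compact subset of $c^{-1}(0)$ lies in the restriction to a compact open set of the equivalence relation ``$\tau^jx=\tau^jy$ for some $j\leq R$'', where $R$ is large and $\tau$ is the restriction of $\sigma$ to a large compact open set.

\begin{thm}\label{thm-rankone}
For $A=C^*(\CG_\sigma)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has real rank zero;
\item[(ii)] every ideal of $A$ is generated by projections;
\item[(iii)] every ideal of $A$ is gauge-invariant;
\item[(iv)] no periodic point of $\sigma$ is isolated in its orbit under $\CG_\sigma$.
\end{enumerate}
\end{thm}
\begin{proof}
We know that (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(a). If $\sigma^nx=x$ with $n\geq1$ and $x$ is isolated in $[x]$, then a small bisection around $(x,n,x)$ is a loop with no exit along $[x]$. So (a) implies (iv). Now assume (iv). By Theorem~\ref{thm-graded}, it suffices to verify (a), (b) and (c).

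A loop $B$ is a finite union of bisections consisting of triples $(y',k-l,y)$ with $\sigma^ky'=\sigma^ly$, where $k,l$ are fixed and $\sigma^l$ is injective on the source. If $y$ is a fixed point of such a piece, then $k\neq l$, and $\sigma^ly$ is periodic with period dividing $|k-l|$. An orbit contains at most one cycle. So there is an $m$ such that $\Fix(B)$ meets each orbit in at most $m$ points. Moreover, the orbit of a point of $\Fix(B)$ contains a periodic point. By (iv), such an orbit has no isolated points, so it meets every open set in either no points or infinitely many. This proves (a).

Let $B\subset\CG_\sigma|_Y$, $\mu\in M(Y)$ and $N\geq1$. Each point of $\Fix(B)$ has a neighborhood in $Y$ that is the base of a tower of height $N$ with track in $Y$. Lemma~\ref{lem-greedy} gives a compact open $V\subset Y$ with $\Fix(B)\subset[V]$ and $\mu(V)\leq1/N$. Finitely many bisections carry the pieces of a Borel partition of $\Fix(B)$ into $V$, and the resulting map is at most $m$-to-one. Hence $\mu(\Fix(B))\leq m/N$, which proves (b).

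Condition (c) always holds, by a standard computation. The crossed product $A\rtimes_\gm\T$ is the algebra of the equivalence relation on $X\times\Z$ in which $(x,i)\sim(y,j)$ if $\sigma^kx=\sigma^ly$ and $i+k=j+l$ for some $k,l$. Bounding $i+k$ and restricting $\sigma$ as above, we see that this relation is a directed union of compact open principal subgroupoids. So $K_1(A\rtimes_\gm\T)=0$, and $K_0(A\rtimes_\gm\T)$ is generated by the classes of compact open sets. By Takai duality and the Pimsner--Voiculescu sequence, $K_0(A)$ is generated by the classes $[1_V]$. The same applies to $A/I_U$, the algebra of the restriction of $\sigma$ to $X\setminus U$. Compact open subsets of $X\setminus U$ extend to compact open subsets of $X$, so $K_0(A)\to K_0(A/I_U)$ is surjective.
\end{proof}

\begin{cor}\label{cor-labeled}
The $C^*$-algebra of a weakly left-resolving labeled space $(E,\CL,\CB)$, with $\CB$ closed under relative complements, has real rank zero if and only if all its ideals are gauge-invariant. The $C^*$-algebra of a countable, locally finite Boolean dynamical system has real rank zero if and only if the system satisfies Condition {\rm (K)}.
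\end{cor}
\begin{proof}
These algebras are isomorphic to algebras $C^*(\CG_\sigma)$ as above, by isomorphisms that preserve the gauge actions \cite{BCM,dCK}. By \cite{CK}, Condition (K) holds exactly when every ideal is generated by projections. Now apply Theorem~\ref{thm-rankone}.
\end{proof}

Finally, let $C^*_u(S)$ be the uniform Roe algebra of a metric space $S$ of bounded geometry.

\begin{cor}\label{cor-roe}
If $S$ has finite asymptotic dimension, then $C^*_u(S)$ has real rank zero if and only if $K_1(I)\to K_1(C^*_u(S))$ is injective for every ideal $I$. If $S$ is a tree of bounded degree, then $C^*_u(S)$ has real rank zero.
\end{cor}
\begin{proof}
In the first case $C^*_u(S)$ is the algebra of an amenable principal ample groupoid \cite{STY}, and it has finite nuclear dimension \cite{WZ}. There are no loops, so Theorem~\ref{thm-main} gives sufficiency. Necessity follows from the lifting of projections.

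If $S$ is a tree with root $o$, the map sending a vertex to its parent extends to a local homeomorphism $\sigma:\bt S\setminus\{o\}\to\bt S$. The distance to $o$ modulo $n+1$ extends continuously to $\bt S$ and is changed by $\sigma^n$, so $\sigma$ has no periodic points. The orbit $[o]=S$ is dense, so $\pi_o$ is faithful on $C^*(\CG_\sigma)$. Its image is generated by $\ell^\infty(S)$ and the partial translations along edges, and hence equals $C^*_u(S)$. Now apply Theorem~\ref{thm-rankone}.
\end{proof}

The last example is a hyperbolic counterpart of the obstruction found in \cite{LW}.

\begin{ex}\label{ex-hyperbolic}
Tile the hyperbolic plane by regular right-angled pentagons, and let $\ell$ be a geodesic made of edges. Let $S$ be the set of oriented edges in one of the closed half-planes bounded by $\ell$. Let $\af$ reverse each edge, and let $\bt$ rotate the edges of $S$ cyclically about their initial vertices. These permutations define unitaries of finite order in $C^*_u(S)$. The orbits of $\bt\af$ are the boundaries of the pentagons and one infinite orbit along $\ell$. So $\bt\af=uu'$, where $u'$ has order $5$ and $u$ is the shift along $\ell$. Hence $[u]=0$ in $K_1(C^*_u(S))$.

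On the other hand, $u-1$ lies in the ideal $I$ generated by the projection onto the edges in $\ell$. Let $P$ be the projection onto the edges on one side of a geodesic perpendicular to $\ell$. Then $P$ commutes with $I$ modulo compact operators, and $PuP$ has Fredholm index $\pm1$. So $[u]\neq0$ in $K_1(I)$, and $C^*_u(S)$ does not have real rank zero.

If one space of bounded geometry embeds coarsely in another, its uniform Roe algebra is a corner of a matrix algebra over that of the other. A hyperbolic group that is not virtually free contains a quasi-isometric copy of the hyperbolic plane \cite{BK}. A finitely generated virtually free group is quasi-isometric to a tree of bounded degree. Together with Corollary~\ref{cor-roe}, this shows that the uniform Roe algebra of a hyperbolic group has real rank zero if and only if the group is virtually free.
\end{ex}

\end{document}
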